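\documentclass[3p, preprint]{elsarticle}
\usepackage{amsfonts,amsmath,amsthm}

\newcommand{\F}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\cog}{\mathrm{cog}}
\def\dd{\mathinner{.\,.}}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{frontmatter}

\title{Optimal cogrowth of uniformly recurrent words using circular absent words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cogrowth function of an infinite word counts its minimal absent words of length at most $n$.
Melnikov and Mitrofanov proved that, for an aperiodic uniformly recurrent binary word, this number is at least $(1-o(1))\log_3 n$ for infinitely many $n$.
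The Fibonacci word shows that the base $3$ cannot be replaced by anything below the golden ratio $\varphi$.
We prove that the optimal base is $\varphi$, over every finite alphabet, and we do so with no error term.
Let $n_k$ be the length of the $k$-th shortest minimal absent word, which for the Fibonacci word is the Fibonacci number $F_{k+2}$.
Every aperiodic uniformly recurrent word either has the factors of the Fibonacci word, up to renaming the letters, or satisfies $\liminf n_k/F_{k+2}\leq 0.998$.
Moreover, this lower limit is $0$ unless the word has the factors of a morphic image of the Fibonacci word.
The proof compares the minimal absent words of the infinite word with those of suitable circular words, and relies on a stability theorem for circular words with few minimal absent words.
\end{abstract}

\begin{keyword}
absent words \sep forbidden words \sep cogrowth \sep circular words \sep uniform recurrence \sep Fibonacci word
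\end{keyword}

\end{frontmatter}

\section{Introduction}

A word is a \emph{minimal absent word} of a sequence if it is not a factor of the sequence while each of its proper factors is.
These words, also called minimal forbidden words or obstructions, determine the set of factors~\cite{CMR98,BMRS00}.
They are the defining constraints of the subshift generated by an infinite word, and the defining relations of its monomial algebra.
It is natural to ask how few of them a non-trivial sequence can have.

For periodic sequences the answer is known.
Let $F_0=0$, $F_1=1$, $F_2=1,\ldots$ be the Fibonacci numbers and let $\varphi=(1+\sqrt5)/2$.
After earlier work of Chelnokov~\cite{Che07}, Lavrov~\cite{Lav14} and Bogdanov and Chelnokov~\cite{BC13} showed that a periodic binary sequence defined by $m$ forbidden words has period at most $F_{m+1}$.
The bound is attained by the circular Fibonacci words, whose minimal absent words are described in~\cite{FRR17}.

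An aperiodic uniformly recurrent word $\x$ has infinitely many minimal absent words.
One then studies its \emph{cogrowth function} $\cog_\x(n)$, the number of those of length at most $n$.
Melnikov and Mitrofanov~\cite{MM20} (see also~\cite{KMM21}) proved for binary $\x$ that
\[
\limsup_{n\to\infty}\frac{\cog_\x(n)}{\log_3 n}\geq 1.
\]
They pointed out that the base cannot be lowered below $\varphi$, because the minimal absent words of the Fibonacci word $\f$ have lengths $2,3,5,8,\ldots$~\cite{MRS02}.
To our knowledge, the gap between $\varphi$ and $3$ has not been narrowed since.

We close this gap.
We use minimal absent words of circular words, as defined by Charalampopoulos, Crochemore, Fici, Merca\c{s} and Pissis~\cite{CCFMP18}.
They compare two sequences through their complete sets of minimal absent words, and they bring a circular word into this framework by means of the language of factors of its powers.
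We compare an infinite word $\x$ with circular words cut out of it.
An arbitrary circular word of this kind is of no use, as it may have many more minimal absent words than $\x$ has at the same scale.
We show how to find a long one in which \emph{every} minimal absent word is a suffix of a short minimal absent word of $\x$.

\medskip
\noindent\textbf{Our contributions.}
Let $\x$ be an aperiodic uniformly recurrent word over any finite alphabet, and let $n_1\leq n_2\leq\cdots$ be the lengths of its minimal absent words.
\begin{enumerate}
\item[a)] We strengthen the Fibonacci bound for periodic sequences to a gap and stability theorem, which constrains all circular words that come within a constant factor of the bound (Section~\ref{sec:circ}).
\item[b)] We show that if the long minimal absent words of $\x$ are sparse, then the Rauzy graphs of $\x$ contain long paths without branching (Section~\ref{sec:forced}).
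\item[c)] We deduce that if $\cog_\x(n)=\cO(\log n)$, then $\x$ is a limit of circular words of length $\Omega(n)$ having at most $\cog_\x(n)$ minimal absent words (Section~\ref{sec:approx}).
\item[d)] We prove that $\liminf n_k/F_{k+2}\leq 0.998$ unless $\x$ has the factors of $\f$ up to renaming, and that this lower limit is $0$ unless $\x$ has the factors of a morphic image of $\f$. In particular $\cog_\x(n)\geq\cog_\f(n)$ for infinitely many $n$, so the optimal base is $\varphi$ (Section~\ref{sec:main}).
\end{enumerate}

\section{Preliminaries}\label{sec:prel}

Positions in a word are numbered from $0$, and $\varepsilon$ is the empty word.
The alphabet of a word is always taken to be the set of letters occurring in it, and $\sigma$ is its size.
For $a\in\{0,1\}$ we write $\bar a=1-a$.
A right-infinite word is \emph{aperiodic} if it is not ultimately periodic.
It is \emph{uniformly recurrent} if each of its factors occurs in all of its sufficiently long factors.
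The Fibonacci word $\f$ is the fixed point of the morphism $0\mapsto01$, $1\mapsto0$.

Let $\F$ be the set of factors of a uniformly recurrent word, periodic or not.
Its minimal absent words are the words $aub\notin\F$, with $a,b$ letters, such that $au,ub\in\F$.
We call $u$ the \emph{core} of $aub$.
No minimal absent word is a factor of another one.
Considering a shortest absent factor gives the following.

\begin{fact}[\cite{CMR98}]\label{fact:det}
A word over the alphabet of $\F$ belongs to $\F$ if and only if it contains no minimal absent word of $\F$.
\end{fact}

\subsection{Special factors and Rauzy graphs}

For $u\in\F$, let $l(u)$, $r(u)$ and $e(u)$ be the numbers of words in $\F$ of the forms $au$, $ub$ and $aub$, respectively.
The word $u$ is \emph{left special} if $l(u)\geq2$, \emph{right special} if $r(u)\geq 2$, and \emph{bispecial} if it is both.
It is the core of exactly $l(u)r(u)-e(u)$ minimal absent words, and this number is $0$ unless $u$ is bispecial.
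Let $s(t)$ be the number of factors of length $t+1$ minus the number of factors of length $t$.
Counting extensions gives the standard identities~\cite{Cas97}
\begin{equation}\label{eq:s}
s(t)=\sum_{|u|=t}(r(u)-1)=\sum_{|u|=t}(l(u)-1),\qquad
s(t+1)-s(t)=\sum_{|u|=t}\big(e(u)-l(u)-r(u)+1\big).
\end{equation}
Over $\{0,1\}$, a factor $u$ is \emph{strong} if both $0u$ and $1u$ are right special.
Suffixes of right special words are right special, so $s(t+1)\leq s(t)$ whenever no factor of length $t$ is strong.

An aperiodic word has $s(t)\geq1$ for all $t$, and it is \emph{Sturmian} if $s(t)=1$ for all $t$.
In a Sturmian word the letter frequencies exist uniformly over long factors, they determine the set of factors, and this set is closed under reversal~\cite[Chapter~2]{Lot02}.

The \emph{Rauzy graph} $G_n$ has the factors of length $n-1$ as vertices.
Each factor of length $n$ is an edge from its prefix to its suffix, labelled by its last letter.

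\subsection{Circular words}

Let $w$ be a primitive word, that is, not a power of a shorter word.
Following~\cite{CCFMP18,FRR17}, the factors of the circular word $\tilde w$ are those of $www\cdots$, and the minimal absent words of $\tilde w$ are those of this language.
We write $m(w)$ for the number of minimal absent words of $\tilde w$, and $B(w)$ for the number of its bispecial factors.
Here $s(0)=\sigma-1$ and $s(t)=0$ for $t\geq|w|$.
Since $lr-e=(l-1)(r-1)-(e-l-r+1)$, summing~\eqref{eq:s} over $t$ yields
\begin{equation}\label{eq:m}
m(w)=\sigma-1+\sum_u (l(u)-1)(r(u)-1).
\end{equation}
In particular, $m(w)=B(w)+1$ if $w$ is binary.

\begin{example}
For $w=01001$, the bispecial factors of $\tilde w$ are $010$, $0$ and $\varepsilon$. They occur $2$, $3$ and $5$ times around the circle.
The minimal absent words are $11$, $000$, $00100$ and $10101$.
\end{example}

A sequence of circular words \emph{converges} to an infinite word $\x$ if, for every $t$, all but finitely many of them have the same factors of length at most $t$ as $\x$.

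\section{Circular words with few minimal absent words}\label{sec:circ}

Until Section~\ref{sec:alph}, $w$ is a primitive word over $\{0,1\}$ of length at least $2$, and $B=B(w)$.
We sort the bispecial factors by their number of occurrences, and we charge each violation of the Fibonacci recurrence to later terms.
This plan is that of Bogdanov and Chelnokov~\cite{BC13}.
We need a charging scheme in which every violation causes a net loss by a fixed factor.

\subsection{Useful properties}

The \emph{count} $N(u)$ of a factor $u$ of $\tilde w$ is the number of its starting positions modulo $|w|$.
Thus $N(u)=N(0u)+N(1u)=N(u0)+N(u1)$, where absent words have count $0$.
If $N(u)\geq2$, the \emph{closure} $[u]$ is obtained by extending $u$ on both sides as far as all its occurrences agree.
It is finite because $w$ is primitive, it is bispecial, and it has the same count as $u$.
If $u$ is right special then $u$ is a suffix of $[u]$, and if $u$ is left special then $u$ is a prefix of $[u]$.
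If $N(u)=1$, we let $[u]$ be a formal symbol $v_0$ of count $1$.

List the bispecial factors as $v_1,\ldots,v_B$ by non-decreasing count, and put $z_i=N(v_i)$ and $z_{-1}=z_0=1$.
Then $v_B=\varepsilon$, $z_B=|w|$, and the count of every factor is one of the $z_i$.
The \emph{left children} of $v_i$ are $[0v_i]$ and $[1v_i]$, and its \emph{right children} are $[v_i0]$ and $[v_i1]$.
The counts in each pair add up to $z_i$.
Hence children have smaller indices, $z_1=2$, and $z_i\leq 2z_{i-1}$ for all $i\geq0$.
An index $i\geq2$ is \emph{regular} if both pairs of children of $v_i$ are $\{v_{i-1},v_{i-2}\}$.

The \emph{link} of a non-empty bispecial factor $v$ is its longest proper suffix $y$ that is left special.
The word $y$ is bispecial.
If $cy$ is the suffix of $v$ of length $|y|+1$, then $cy$ is right special and $[cy]=v$, so $v$ is a left child of $y$.
We call $v_i$ a \emph{jump} if it is the link of a bispecial factor other than $v_{i-1}$.
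A strong factor $y$ is the link of the two different words $[0y]$ and $[1y]$, so every strong factor is a jump.

\begin{lemma}\label{lem:jump}
If $v_i$ is a jump, then $i\geq 3$ and at least one of $i$ and $i-1$ is not regular.
\end{lemma}
\begin{proof}
The word $y=v_i$ is the link of some $v_t$ with $1\leq t\leq i-2$, so $i\geq3$.
Suppose that $i$ and $i-1$ are regular, and put $v'=v_{i-1}$ and $v''=v_{i-2}$.
Then $y$ is the link of $v''$, the word $v'$ is a factor of $v''$, and $N(v')>N(v'')$.
Name the letters so that $[ay]=[yb]=v'$ and $[\bar ay]=[y\bar b]=v''$.
The word $\bar ay$ is a right special suffix of $v''$.
As $N(\bar ay)=N(y\bar b)$, we get
\[
0<N(\bar ayb)=N(ay\bar b)<N(v''),\qquad N(ayb)=N(v')-N(ay\bar b)>0 .
\]
So $ay$ is right special and $yb$ is left special. Hence $v'$ ends with $ay$ and begins with $yb$.

Consider the last occurrence of $v'$ in $v''$.
It is not a suffix, since $v''$ ends with $\bar ay$.
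It is not followed by $\bar b$, since $N(ay\bar b)<N(v'')$.
So it is followed by $b$, and this gives an occurrence of $yb$ in $v''$ that starts further to the right.
Every occurrence of $yb$ in $\tilde w$ starts an occurrence of $v'$.
This one cannot run past the end of $v''$, because $v''$ is right special.
We have found a later occurrence of $v'$ in $v''$, a contradiction.
\end{proof}

An index $i\geq 1$ is \emph{exceptional} if $z_i>z_{i-1}+z_{i-2}$.
In that case $i\geq2$, all children of $v_i$ equal $v_{i-1}$, and $z_i=2z_{i-1}$. Consequently
\begin{equation}\label{eq:gap}
\text{no factor has a count strictly between $z_{i-1}$ and $2z_{i-1}$.}
\end{equation}
For exceptional $i$, let $j(i)$ be the index of the link of $v_{i-1}$.

\begin{lemma}\label{lem:exc}
Let $i$ be exceptional, $z=z_{i-1}$ and $j=j(i)$.
Then $j>i$, and the left children of $v_j$ have counts $z$ and $z^*$, where either $z^*=z$ \emph{(type I)} or $z^*\geq2z$ \emph{(type II)}.
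In type II, some bispecial factor with count in $[z_j/2,z_j)$ has a left child of count less than $z$.
The map $i\mapsto j(i)$ is injective.
\end{lemma}
\begin{proof}
Let $y=v_j$, and let $c$ be the letter such that $cy$ is a suffix of $v_{i-1}$.
Then $N(cy)=z$, and $0<N(cyb)<z$ for both letters $b$.
As $N(y)>z$, we have $j\geq i$.
Hence $z^*=N(\bar cy)\geq z$, and~\eqref{eq:gap} leaves only the two stated types.

Suppose that $j=i$. Then $[\bar cy]=v_{i-1}$.
Since $\bar cy$ is not a suffix of $v_{i-1}$, it is not right special, so it is always followed by the same letter $b$.
Then $N(yb)=z+N(cyb)$, contrary to~\eqref{eq:gap}.

In type II, choose $b$ with $N(yb)\geq z_j/2>z$.
Then $yb$ is left special, so $[yb]$ has a left child of count $N(cyb)<z$. Also $N(yb)<z_j$.

Finally, $z$ is the smaller of the counts of the left children of $v_j$, and $z$ determines $i$ because $z_{i-1}<z_i$.
\end{proof}

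For $i$ of type II, let $d(i)$ be the least index $d\geq i$ such that $v_d$ has a left child of count less than $z=z_{i-1}$.
By Lemma~\ref{lem:exc} it exists, and $i<d(i)<j(i)$.
Write $\xi z$ for the count of that child.
The other left child has count greater than $z$, hence at least $2z$ by~\eqref{eq:gap}. Thus, for $d=d(i)$,
\begin{equation}\label{eq:d}
0<\xi<1,\qquad \xi z\leq z_{i-2},\qquad (2+\xi)z\leq z_d\leq z_{d-1}+\xi z .
\end{equation}

\begin{lemma}\label{lem:disjoint}
The exceptional indices, the values of $j(\cdot)$ and the values of $d(\cdot)$ form three disjoint sets.
\end{lemma}
\begin{proof}
In type I we have $z_{j(i)}=z_i$ and $j(i)>i$, so $z_{j(i)}=z_{j(i)-1}$.
In type II, each of $v_{j(i)}$ and $v_{d(i)}$ has left children of different counts.
So none of these indices is exceptional.

Suppose that $d=d(i)=j(i')$, and let $z=z_{i-1}$.
Then $i'$ is of type II and $z_{i'-1}=\xi z<z$.
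Lemma~\ref{lem:exc}, applied to $i'$, gives a bispecial factor with count in $[z_d/2,z_d)$ that has a left child of count less than $z$.
Since $z_d/2>z$, its index lies in $[i,d)$. This contradicts the minimality of $d$.
\end{proof}

\subsection{Charging the exceptional indices}

Put $\Delta_i=z_i-z_{i-1}$ and $\Psi_i=z_i+z_{i-1}/\varphi$, and define
\[
\rho_i=\frac{\Psi_i}{\varphi\Psi_{i-1}}=\frac{\varphi z_{i-1}+\Delta_i}{\varphi z_{i-1}+z_{i-2}},
\qquad \Lambda=\prod_{i=1}^B\rho_i .
\]
We have $\Psi_0=\varphi$ and $\Psi_B\geq(1+\frac1{2\varphi})|w|=\varphi^2|w|/2$. Therefore
\begin{equation}\label{eq:len}
|w|\leq2\Lambda\varphi^{B-1}.
\end{equation}
Since $z_{i-1}\leq2z_{i-2}$, for $0\leq t\leq1$ we have
\begin{equation}\label{eq:gamma}
\Delta_i\leq t\,z_{i-2}\quad\Longrightarrow\quad \rho_i\leq\gamma(t):=\frac{2\varphi+t}{2\varphi+1}.
\end{equation}
In particular $\rho_i\leq1$ unless $i$ is exceptional. For exceptional $i$,
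\begin{equation}\label{eq:gain}
\rho_i=\frac{\varphi^2}{\varphi+z_{i-2}/z_{i-1}}\leq\frac{\varphi^2}{\varphi+1/2}=\frac2\varphi .
\end{equation}

\begin{lemma}\label{lem:charge}
If there are $E$ exceptional indices, then $\Lambda\leq0.98^E$. If $E\geq1$, then also $\Lambda\leq0.945$.
\end{lemma}
\begin{proof}
We form groups of indices.
Each $i$ of type I gives the group $\{i,j(i)\}$.
Each value $d$ of $d(\cdot)$ gives the group consisting of $d$, all $i$ with $d(i)=d$, and the corresponding $j(i)$.
By Lemmas~\ref{lem:exc} and~\ref{lem:disjoint} the groups are disjoint, and $\rho\leq 1$ outside them.
It suffices to show that the product of $\rho$ over a group with $g$ exceptional indices is at most $\min(0.945,0.98^g)$.

In type I, $\Delta_{j(i)}=0$, so the product is at most $\frac2\varphi\gamma(0)=4/\varphi^3<0.945$.

Now consider the group of $d$, with exceptional indices $i_1>\cdots>i_g$.
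Let $z$ and $\xi$ be as in~\eqref{eq:d} for $i=i_1$, and put $\eta=\min(\xi,1/2)$.
As $z_{d-2}\geq z$, we have $\rho_d\leq\gamma(\xi)$.
By~\eqref{eq:d} and~\eqref{eq:gain}, $\rho_{i_1}\leq\varphi^2/(\varphi+\max(\xi,1/2))$.
Since $(2\varphi+\xi)/(\varphi+\xi)$ decreases with $\xi$, it follows that
\[
\rho_{i_1}\rho_d\leq\tfrac2\varphi\,\gamma(\eta).
\]

Fix $a$ with $1\leq a\leq g$, and let $j=j(i_a)>d$ and $t=2^{1-a}$.
The count doubles at each exceptional index, so $\Delta_j\leq z_{i_a-1}\leq tz$.
We claim that $\rho_j\leq\gamma(t/(2+\eta))$.
If $j\geq d+2$, this follows from~\eqref{eq:gamma} and $z_{j-2}\geq z_d\geq(2+\eta)z$.
If $j=d+1$, then $z_{j-2}\geq2z$ and $z_{j-1}\leq z_{j-2}+z\leq\frac32z_{j-2}$, so
\[
\rho_j\leq\frac{3\varphi+t}{3\varphi+2}\leq\gamma(2t/5)\leq\gamma\Big(\frac t{2+\eta}\Big).
\]
The middle inequality is affine in $t$, and it holds at $t=0$ and at $t=1$.

The product over the group is therefore at most
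\[
\gamma(\eta)\prod_{a=1}^g\frac2\varphi\,\gamma\Big(\frac{2^{1-a}}{2+\eta}\Big).
\]
On $[0,1/2]$, the logarithmic derivative of this expression in $\eta$ is at least $\frac1{2\varphi+1/2}-\frac1{4\varphi}>0$, so we may set $\eta=1/2$.
Then $\gamma(\eta)$ times the factor with $a=1$ is less than $0.936$.
The factor with $a=2$ is less than $1.003$, and each further factor is less than $0.974$.
The required bound follows.
\end{proof}

\subsection{Larger alphabets and the stability theorem}\label{sec:alph}

For the alphabet $\{0,\ldots,\sigma-1\}$ with $\sigma\geq2$, let $h$ be the morphism $a\mapsto0^a1$.
The letters $1$ mark the ends of the blocks, so $h$ preserves primitivity, aperiodicity and uniform recurrence.

\begin{lemma}\label{lem:code}
If $w$ is primitive with alphabet $\{0,\ldots,\sigma-1\}$, $\sigma\geq 2$, then $B(h(w))\leq m(w)$.
\end{lemma}
\begin{proof}
A bispecial factor $0^t$ has $t\leq\sigma-2$, which gives at most $\sigma-1$ words.
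Every other bispecial factor has the form $0^a1h(u)0^b$, with $u$ a factor of $\tilde w$.
Because it is left special, both $a$ and some larger letter precede $u$ in $\tilde w$.
This leaves $l(u)-1$ values of $a$.
In the same way there are at most $r(u)-1$ values of $b$. Now apply~\eqref{eq:m}.
\end{proof}

\begin{theorem}\label{the:circ}
\begin{enumerate}
\item[(i)] Let $w$ be a primitive word of length at least $2$ over any alphabet, and let $m=m(w)$.
Then either $|w|\leq0.998\,\varphi^{m+1}/\sqrt5$, or $w$ is binary, $\tilde w$ has no strong factor, and the two letters occur $F_m$ and $F_{m-1}$ times in $w$.
\item[(ii)] For every $\delta>0$ there is $C$ such that, if $w$ is a primitive binary word with $|w|\geq\delta\varphi^{B(w)}$, then $\tilde w$ has at most $C$ jumps.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Suppose that $\sigma\geq3$, and number the letters by non-decreasing frequency.
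Then $|h(w)|\geq\frac{\sigma+1}2|w|\geq2|w|$.
By~\eqref{eq:len} and Lemmas~\ref{lem:charge} and~\ref{lem:code}, we get $|w|\leq\varphi^{m-1}<0.86\,\varphi^{m+1}/\sqrt5$.

Let $w$ be binary, so that $m=B+1$.
If some index is exceptional, then~\eqref{eq:len} and Lemma~\ref{lem:charge} give $|w|\leq1.89\,\varphi^{B-1}<0.998\,\varphi^{B+2}/\sqrt5$.
Otherwise $z_i\leq z_{i-1}+z_{i-2}$, and hence $z_i\leq F_{i+2}$, for all $i\geq 1$.

Suppose that there is a first index $j$ with $z_j<F_{j+2}$.
If $j=2$ then $z_j=2$.
If $j\geq3$ then $z_j$ is a sum of two terms from $F_2,\ldots,F_{j+1}$, so $z_j\leq F_{j+1}+F_{j-1}=F_{j+2}-F_{j-2}$.
In both cases $z_j\leq\frac78F_{j+2}$.
In the identity $F_{B+2}=F_{B-j+1}F_{j+2}+F_{B-j}F_{j+1}$ the first term is the larger one, so
\[
|w|\leq F_{B-j+1}z_j+F_{B-j}z_{j-1}\leq\tfrac{15}{16}F_{B+2}<0.998\,\varphi^{B+2}/\sqrt5 .
\]
In the remaining case $z_i=F_{i+2}$ for all $i$, which forces every $i\geq2$ to be regular.
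By Lemma~\ref{lem:jump} there is no jump, and so no strong factor.
The counts of the letters are those of the children of $\varepsilon$, namely $F_m$ and $F_{m-1}$.

(ii) Here ``bounded'' means bounded in terms of $\delta$.
By~\eqref{eq:len} we have $\Lambda\geq\delta/2$, so $E$ is bounded by Lemma~\ref{lem:charge}.
The product of $\rho_i$ over the non-exceptional indices is at least $(\delta/2)(\varphi/2)^E$, and each of its factors is at most $1$.
By~\eqref{eq:gamma}, the number of $i$ with $\Delta_i\leq\frac56z_{i-2}$ is bounded as well.
So all but a bounded number of indices $i\geq3$ satisfy
\[
\tfrac56z_{t-2}<\Delta_t\leq z_{t-2}\qquad\text{for }t=i-2,\ i-1,\ i .
\]
For such $i$, the number $D=z_{i-1}+z_{i-2}-z_i$ satisfies
\[
0\leq D<\tfrac16z_{i-2}<\tfrac56z_{i-4}<\min(\Delta_{i-1},\Delta_{i-2}).
\]
Consider either pair of children of $v_i$.
If both are $v_{i-1}$, then $D=-\Delta_{i-1}<0$.
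If neither is, then $D\geq\Delta_{i-1}$.
If one is $v_{i-1}$ and the other has index below $i-2$, then $D\geq\Delta_{i-2}$.
Hence $i$ is regular, and Lemma~\ref{lem:jump} bounds the number of jumps.
\end{proof}

\section{Long forced paths in Rauzy graphs}\label{sec:forced}

From now on, $\x$ is an aperiodic uniformly recurrent word, and $n_1\leq n_2\leq\cdots$ are the lengths of its minimal absent words, with multiplicity.

A \emph{forced path} of length $L$ in $G_n$ is a walk $x_0,\ldots,x_L$ in which $x_L$ is right special and $x_0,\ldots,x_{L-1}$ are not.
Every cycle of $G_n$ has a right special vertex, for otherwise $\x$ would be ultimately periodic.
So the vertices of a forced path are distinct.
Let $L_n$ be the greatest length of a forced path in $G_n$.
Among any $L_n+1$ consecutive vertices of a walk, at least one is right special.

This is essentially the parameter that drives the argument in~\cite{MM20}.
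We bound it from below using the principle that a sparse set of long words can be avoided; see~\cite{Mil12} for the case of the full shift.

\begin{lemma}\label{lem:forced}
For every $n\geq3$,
\[
(L_n+1)\sum_{k:\,n_k>n}\frac1{n_k}\geq\frac1{64}.
\]
In particular, $\x$ has infinitely many minimal absent words.
\end{lemma}
\begin{proof}
Suppose not, and put $R=L_n+1$.
List by non-decreasing length, as $g_1,g_2,\ldots$, the minimal absent words longer than $n$ together with one factor $g$ of $\x$.
We take $|g|\geq4$ so large that $R\sum_k1/|g_k|<1/64$.
Put $D_k=\lfloor|g_k|/4\rfloor\geq|g_k|/8$ and $S=\sum_k1/D_k$. Then $RS<1/8$.

We construct an infinite walk in $G_n$ whose label $\y$ contains no $g_k$.
The factors of $\y$ of length at most $n$ are factors of $\x$, so $\y$ then contains no minimal absent word of $\x$.
By Fact~\ref{fact:det}, all factors of $\y$ are factors of $\x$.
As they avoid $g$, this contradicts uniform recurrence.

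The letter $\y[t]$ is chosen at time $t$.
Call $t$ \emph{free} if the current vertex is right special.
At a free time we can avoid any one prescribed letter.

Fix $k$ and an integer $a\geq0$, and write $D=D_k$.
At a time $t\in[(a+2)D,(a+4)D)$, a \emph{candidate} is a position $i\in[aD,(a+1)D)$ such that $\y[i\dd t-1]$ is a prefix of $g_k$.
We have $D<t-i<|g_k|$, and we say that the candidate \emph{predicts} the letter $g_k[t-i]$.
All candidates except the leftmost one predict the same letter.
Indeed, let $i$ be the leftmost candidate, let $i+q$ and $i+q'$ be two others, and let $P=\y[i\dd t-1]$.
Then $P$ has periods $q$ and $q'$, and $|P|-q>D>q'$.
The two predictions are $P[|P|-q]$ and $P[|P|-q']$, and both equal $P[|P|-q-q']$.

We attach two \emph{tasks} to $(k,a)$, each needing one free time.
The first must be done during $[(a+2)D,(a+3)D)$. It avoids the common prediction, after which at most one candidate is left.
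The second must be done during $[(a+3)D,(a+4)D)$, and it avoids the prediction of that candidate.
If there is nothing to avoid, any letter will do.
Once both tasks are done, no occurrence of $g_k$ starts in $[aD,(a+1)D)$.

At each free time we do a task with least $k$ among the undone tasks whose interval contains that time, if there is one.
Suppose that a task of $g_k$ with interval $I$ is never done.
Then every free time in $I$ is spent on a different task of some $g_i$ with $i\leq k$.
The number of such tasks whose interval meets $I$ is at most
\[
\sum_{i\leq k}2\Big(\frac{D_k}{D_i}+2\Big)\leq6D_kS .
\]
But $I$ contains at least $\lfloor D_k/R\rfloor>8D_kS-1\geq7D_kS$ free times.
This contradiction shows that all tasks are done.
\end{proof}

\section{From infinite words to circular words}\label{sec:approx}

Fix $n$ and a forced path $x_0,\ldots,x_L$ in $G_n$ with $L\geq1$. Let $\beta=\beta[0\dd L-1]$ be its label.
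For $0\leq\ell<n$, an \emph{$\ell$-loop} is a pair $i<j$ such that the suffixes of length $\ell$ of $x_i,\ldots,x_{j-1}$ are pairwise distinct, while those of $x_i$ and $x_j$ are equal.
Its label is $w=\beta[i\dd j-1]$ and its length is $j-i$.
For example, $(0,1)$ is a $0$-loop.

An $\ell$-loop traces a simple cycle in $G_{\ell+1}$.
The vertices and edges of this cycle are the factors of $\tilde w$ of lengths $\ell$ and $\ell+1$.
Hence $w$ is primitive, $|w|\leq\sigma^\ell$, and all factors of $\tilde w$ of length at most $\ell+1$ are factors of $\x$.

\begin{lemma}\label{lem:inject}
Let $w$ be the label of a loop. Every minimal absent word of $\tilde w$ is a suffix of a minimal absent word of $\x$ of length at most $n$. Consequently $m(w)\leq\cog_\x(n)$.
\end{lemma}
\begin{proof}
Let $(i,j)$ be the $\ell$-loop, and let $aub$ be a minimal absent word of $\tilde w$.
The word $u$ is right special in $\tilde w$, so $|u|<\ell$.
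Thus $ub$ is a factor of $\x$, and $au$ is a suffix of some $x_t$ with $i\leq t<j$.
Since $au\beta[t]$ is a factor of $\tilde w$, we have $b\neq\beta[t]$.
As $x_t$ is not right special, $x_tb$ is absent from $\x$.
Its shortest absent suffix is a minimal absent word of $\x$.
This suffix is longer than $ub$, so it ends with $aub$.

No word ends with two different minimal absent words of $\tilde w$, and the inequality follows.
\end{proof}

It remains to find a long loop. For $t\geq 0$, define the increasing function
\[
H(t)=2t+\sum_{k:\,n_k\leq n}\min(n_k,t).
\]

\begin{lemma}\label{lem:loop}
If $p$ is the greatest length of a loop, then $L\leq H(H(p))$.
\end{lemma}
\begin{proof}
For $0\leq j<L$, let the \emph{context} $c_j$ be the shortest suffix of $x_j$ that is not right special in $\x$.
It is non-empty, and it is always followed by $\beta[j]$ in $\x$.
Deleting its first letter leaves a right special word, so $c_jb$ is a minimal absent word for some letter $b$.
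Thus distinct contexts give distinct minimal absent words of length at most $n$.
Let $K$ be the number of $k$ with $p<n_k\leq n$, and put $\ell=(K+2)p\leq H(p)$.

We first show that no factor of $\beta$ of length at least $\ell$ has a period $q\leq p$.
Suppose that $\beta[a\dd e-1]$ is such a factor, extended to the right as far as possible.
Let $Z$ be the longest suffix of $x_0\beta[0\dd e-1]$ with period $q$.
Consider the $K+1$ positions $j=e-q,\ldots,e-(K+1)q$.
They are all at least $a+p$, and they all carry the same letter $\beta[j]=\beta[e-q]$.
Either $e=L$ or $\beta[e]\neq\beta[e-q]$, so in $\x$ the word $x_e$ can be followed by a different letter.
Hence none of these $c_j$ is a suffix of $x_e$.
By periodicity, the occurrence of $c_j$ that ends just before $\beta[j]$ must therefore start to the left of $Z$.
It follows that $|c_j|>p$, and that the longest suffix of $c_j$ with period $q$ has length $|Z|-(e-j)$.
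So we have $K+1$ distinct contexts longer than $p$, contrary to the definition of $K$.

We may assume that $L\geq\ell$. Put $\ell'=\min(\ell,n-1)$.
The suffixes of length $\ell'$ of $x_\ell,\ldots,x_L$ are pairwise distinct.
This is clear if $\ell'=n-1$.
Otherwise, a closest pair of equal suffixes would be an $\ell$-loop of some length $q\leq p$, and would give a factor of $\beta$ of length $\ell+q$ with period $q$.
So, if $P(t)$ denotes the number of distinct suffixes of length $t$ of $x_0,\ldots,x_L$, then $P(\ell')\geq L-\ell+1$.

For $t<n-1$, the suffix of length $t+1$ of $x_{j+1}$ is $y\beta[j]$, where $y$ is the suffix of length $t$ of $x_j$.
If $y$ is not right special, this word is determined by $y$.
Otherwise $|c_j|>t$, and the word is determined by $c_j$.
Allowing one more word for $x_0$, we obtain
\[
P(t+1)\leq P(t)+1+|\{k: t<n_k\leq n\}| .
\]
Since $P(0)=1$, this gives $P(\ell')\leq1+H(\ell)-\ell$. Hence $L\leq H(\ell)\leq H(H(p))$.
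\end{proof}

We apply these lemmas at a scale $n$ near which $\x$ has few minimal absent words.

\begin{theorem}\label{the:approx}
Suppose that $n_k\geq c\theta^k$ for all $k$, where $c>0$ and $\theta>1$.
Then there are $\delta>0$, an infinite set of integers $n$, and primitive words $w_n$ such that
\[
|w_n|\geq\delta n,\qquad m(w_n)\leq\cog_\x(n),
\]
and the circular words $\tilde w_n$ converge to $\x$.
\end{theorem}
\begin{proof}
Let $Q(n)=\sum_k\sqrt{\min(n/n_k,\,n_k/n)}$, and consider $\sum_{t=T+1}^{2T}Q(2^t)$.
Each $k$ contributes at most $2/(1-2^{-1/2})<7$ to this sum, and there are $\cO(T)$ indices $k$ with $c\theta^k<4^T$.
Every other $k$ contributes at most $4\sqrt{4^T/(c\theta^k)}$, and these terms add up to $\cO(1)$.
So the sum is $\cO(T)$, and there is a constant $C$ such that $Q(n)\leq C$ for infinitely many $n$.

For such $n$ we have $\sum_{n_k>n}1/n_k\leq C/n$, so $L_n+1\geq n/(64C)$ by Lemma~\ref{lem:forced}.
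Also $\min(n_k,t)\leq\sqrt{n_kt}$, so $H(t)/n\leq\mu(t/n)$, where $\mu(y)=2y+C\sqrt y$.
Let $w_n$ be the label of a longest loop of a longest forced path in $G_n$.
By Lemma~\ref{lem:loop},
\[
L_n/n\leq\mu\big(\mu(|w_n|/n)\big).
\]
Since $\mu(y)\to0$ as $y\to0$, the ratio $|w_n|/n$ is bounded away from $0$ for large $n$ in our set.
Lemma~\ref{lem:inject} gives the bound on $m(w_n)$.

If $w_n$ labels an $\ell$-loop, then $\ell\geq\log_\sigma|w_n|$, which tends to infinity.
The factors of $\tilde w_n$ of length $\ell$ are factors of $\x$.
By uniform recurrence, they eventually contain any given factor of $\x$. This proves convergence.
\end{proof}

\section{The optimal bound on cogrowth}\label{sec:main}

Define
\[
\lambda(\x)=\liminf_{k\to\infty}\frac{n_k}{F_{k+2}} .
\]
For the Fibonacci word we have $n_k=F_{k+2}$ for all $k$~\cite{MRS02}, so $\lambda(\f)=1$.

\begin{lemma}\label{lem:quasi}
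If $\lambda(\x)>0$, then $s(t)=1$ for all large $t$.
\end{lemma}
\begin{proof}
We have $n_k\geq c\varphi^k$ for some $c>0$, so $\varphi^{\cog_\x(n)}\leq n/c$ for $n\geq n_1$.
Take the words $w_n$ of Theorem~\ref{the:approx}. For large $n$ they have the alphabet of $\x$, and Lemma~\ref{lem:code} gives
\[
|h(w_n)|\geq\delta n\geq\delta c\,\varphi^{B(h(w_n))}.
\]
By Theorem~\ref{the:circ}(ii), the circular words of the $h(w_n)$ have at most $C$ jumps each, for some constant $C$.
They converge to the aperiodic uniformly recurrent binary word $\y=h(\x)$.

Strong factors are jumps, so $\y$ has at most $C$ strong factors.
The number of its right special factors of length $t$ is therefore eventually non-increasing, and so eventually constant.
Thus, for some $t_0$, each right special factor of length $t\geq t_0$ is a suffix of exactly one of length $t+1$.
We claim that the constant is $1$.

Suppose not. Then there are two left-infinite words, with different suffixes of length $t_0$, all of whose suffixes are right special factors of $\y$.
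Each of them has infinitely many left special suffixes.
Indeed, otherwise some factor would have a unique left extension of every length, and its recurrence would make $\y$ periodic.
Let $a_1,a_2,\ldots$ be the bispecial suffixes of length at least $t_0$ of the first word, by increasing length.
Let $A'$ be the set of those of the second word. No $a_i$ belongs to $A'$.
By uniform recurrence, we can choose $i_0<i_1<\cdots<i_{C+1}$ and $a'_1,\ldots,a'_{C+1}\in A'$ such that each term of
\[
a_{i_0},\ a'_1,\ a_{i_1},\ a'_2,\ \ldots,\ a'_{C+1},\ a_{i_{C+1}}
\]
is a proper factor of the next.

Take one of our circular words that has the same factors as $\y$ up to length $|a_{i_{C+1}}|+1$.
In this circular word the displayed words are bispecial, so their counts, and hence their indices, strictly decrease.
Moreover, $a_i$ is the link of $a_{i+1}$ for $i<i_{C+1}$.
For each $q$, the decreasing sequence of indices of $a_{i_{q-1}},a_{i_{q-1}+1},\ldots,a_{i_q}$ skips the index of $a'_q$.
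So some $a_i$ with $i_{q-1}\leq i<i_q$ is a jump.
This gives $C+1$ jumps, a contradiction, and the claim is proved.

Finally, suppose that $s(t)\geq2$ in $\x$.
By~\eqref{eq:s}, there are two pairs $(u,b)$ with $|u|=t$ such that both $b$ and some larger letter follow $u$ in $\x$.
The two corresponding words $1h(u)0^b$ are right special in $\y$ and longer than $t$.
Each begins with $1$ and contains $t+1$ letters $1$, so neither is a suffix of the other.
Thus $\y$ has two right special factors of the same length, greater than $t$.
By the claim, this is impossible for large $t$.
\end{proof}

When $s(t)$ is eventually $1$, the Rauzy graphs evolve like those of Sturmian words~\cite{AR91,Cas98}.
We include the short argument, since we need exact counts.

\begin{lemma}\label{lem:tail}
Suppose that $s(t)=1$ for all large $t$.
Then for all large $k$ there are non-empty words $\alpha_k,\beta_k$ such that:
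\begin{enumerate}
\item[(i)] $\{\alpha_{k+1},\beta_{k+1}\}=\{\alpha_k,\beta_k\alpha_k\}$, and $n_k-|\alpha_k\beta_k|$ does not depend on $k$;
\item[(ii)] $\alpha_k\beta_k$ is a primitive factor of $\x$ with $m(\alpha_k\beta_k)=k+1$, and its circular word has the same factors of length less than $n_k$ as $\x$.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{eq:s}, each large length has one right special and one left special factor, each with two extensions.
Again by~\eqref{eq:s}, a long bispecial factor $u$ has $e(u)=3$, so it is the core of exactly one minimal absent word.
Let $u_k$ be the core of the $k$-th minimal absent word.
For large $k$, the $u_k$ are the successive bispecial factors, and $|u_k|=n_k-2$.

The graph $G_{n_k-1}$ is strongly connected, and $u_k$ is its only special vertex.
So it consists of two cycles that meet only at $u_k$.
The four words $au_kb$ with $au_k,u_kb$ factors correspond to the four ways in which one cycle can be followed by another.
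Both cycles are traversed infinitely often, so the missing one is the repetition of a cycle.
Let $\beta_k$ be the label of that cycle, and $\alpha_k$ the label of the other.

The word $u_k\alpha_k$ is bispecial.
A bispecial factor of length strictly between $|u_k|$ and $|u_k\alpha_k|$ would be both a prefix and a suffix of it, which would make the cycle $\alpha_k$ return to $u_k$ early.
Hence $u_{k+1}=u_k\alpha_k$.
Between the ends of consecutive occurrences of $u_{k+1}$ one reads $\alpha_k$ or $\beta_k\alpha_k$.
So both $n_k$ and $|\alpha_k\beta_k|$ increase by $|\alpha_k|$, which proves (i).

The word $\alpha_k\beta_k$ occurs in $\x$, and it labels a closed walk that uses each edge of $G_{n_k-1}$ once.
It is thus primitive, and its circular word has the same factors of length less than $n_k$ as $\x$.
This circular word has the first $k-1$ minimal absent words of $\x$, two more with core $u_k$, and no longer ones.
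\end{proof}

We can now prove the main result.

\begin{theorem}\label{the:main}
Let $\x$ be an aperiodic uniformly recurrent word over a finite alphabet.
\begin{enumerate}
\item[(i)] Either $\x$ has the same factors as $\f$, up to renaming the letters, or $\lambda(\x)\leq0.998$.
\item[(ii)] If $\lambda(\x)>0$, then $\x$ has the same factors as $g(\f)$ for some non-erasing morphism $g$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that $\lambda(\x)>0$, so that Lemmas~\ref{lem:quasi} and~\ref{lem:tail} apply.

(i) Suppose that $\lambda(\x)>0.998$.
Then $|\alpha_k\beta_k|>0.998\,\varphi^{k+2}/\sqrt5$ for all large $k$.
Since $m(\alpha_k\beta_k)=k+1$, the second alternative of Theorem~\ref{the:circ}(i) holds for these words.
Their circular words converge to $\x$, so $\x$ is binary and has no strong factor.
Hence $s(t)\leq s(0)=1$ for all $t$, and $\x$ is Sturmian.
Its factor $\alpha_k\beta_k$ has letter counts $F_{k+1}$ and $F_k$, so its letter frequencies are $1/\varphi$ and $1/\varphi^2$.
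These are the frequencies of $\f$, and they determine the set of factors.

(ii) Let $X_k\geq Y_k$ be the two lengths $|\alpha_k|,|\beta_k|$, and put $t_k=X_k/Y_k$ and $V_k=(X_k+Y_k/\varphi)\varphi^{-k}$.
Call $k$ \emph{good} if $|\alpha_k|\geq|\beta_k|$, and \emph{bad} otherwise.
By Lemma~\ref{lem:tail}(i),
\[
\Big(t_{k+1},\ \frac{V_{k+1}}{V_k}\Big)=
\begin{cases}
\big(1+1/t_k,\ 1\big)&\text{if $k$ is good,}\\[3pt]
\big(1+t_k,\ \frac{t_k+\varphi}{\varphi t_k+1}\big)&\text{if $k$ is bad.}
\end{cases}
\]
The last fraction equals $1$ at $t_k=1$ and strictly decreases with $t_k$.
Since $\lambda(\x)>0$, the sequence $V_k$ is bounded away from $0$.
Hence only finitely many bad $k$ have $t_k\geq4/3$.
On the other hand, if $t_k<4/3$, then $k-1$ is good with $t_{k-1}>3$, and so $k-2$ is bad with $t_{k-2}>2$.
This too can happen only finitely often.

So there is $k_0$ such that all $k\geq k_0$ are good, and then $(\alpha_{k+1},\beta_{k+1})=(\beta_k\alpha_k,\alpha_k)$.
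Let $g(0)=\alpha_{k_0}$ and $g(1)=\beta_{k_0}$, and let $\psi$ be the morphism $0\mapsto10$, $1\mapsto0$.
Then $\alpha_{k_0+i}=g(\psi^i(0))$.
The word $\psi^i(0)$ is the reversal of a prefix of $\f$, and hence a factor of $\f$.
The uniformly recurrent words $\x$ and $g(\f)$ therefore have arbitrarily long common factors, so they have the same factors.
\end{proof}

\begin{corollary}\label{cor:main}
Every aperiodic uniformly recurrent word $\x$ satisfies $\cog_\x(n)\geq\cog_\f(n)$ for infinitely many $n$.
The inequality is strict for infinitely many $n$ unless $\x$ has the factors of $\f$ up to renaming.
In particular,
\[
\limsup_{n\to\infty}\frac{\cog_\x(n)}{\log_\varphi n}\geq1,
\]
with equality for $\x=\f$.
Moreover, $\cog_\x(n)-\log_\varphi n$ is unbounded above unless $\x$ has the factors of a morphic image of $\f$.
\end{corollary}
\begin{proof}
Whenever $n_k<F_{k+2}$, we have $\cog_\x(n_k)\geq k>\cog_\f(n_k)$.
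Also $\cog_\f(n)=\log_\varphi n+\cO(1)$.
Finally, $\lambda(\x)=0$ implies that $k-\log_\varphi n_k$ is unbounded above.
All statements now follow from Theorem~\ref{the:main}.
\end{proof}

\section{Final remarks}

By matching the minimal absent words of an infinite word against those of circular words, we determined the least possible cogrowth of an aperiodic uniformly recurrent word.
The Fibonacci language is the only extremal one, and only countably many languages have cogrowth at most $\log_\varphi n+\cO(1)$.

Theorem~\ref{the:approx} holds for all words of logarithmic cogrowth, whatever the base, and it may allow other results on circular words to be carried over to them.
The constant $0.998$ was not optimised.
It would be interesting to find the second largest value of $\lambda$, and more generally the set of all its values.

\end{document}
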